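# A short proof of exact matching for correlated stochastic block models with constant correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Shin and Chung proved that two correlated stochastic block models with known communities can be matched exactly, at constant noise, in low-order polynomial time. We give a short, self-contained proof of a slightly stronger theorem. The similarity score of two vertices is arranged to be a bilinear form in independent vertex weights. The trace and Frobenius norm of this form are bounded by counting walks, and this matches a whole community in one step. The only probabilistic tools are the Chernoff and Azuma–Hoeffding inequalities and the central limit theorem.

## 1. Introduction

**Model.** The set $[n]$ is partitioned into communities $C_1,\dots,C_k$ of sizes $n_1\ge\dots\ge n_k=m$. Let $p>q$ and $s=1-\alpha$. A parent graph $G_0$ contains each pair independently, with probability $p/s$ inside a community and $q/s$ between communities. The graphs $G$ and $G'$ each keep every edge of $G_0$ independently with probability $s$.

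We observe $G'$ and the relabelling $G^\pi$ of $G$ by an unknown permutation $\pi$, together with the community labels in both graphs. The task is to find $\pi$. Logarithms are natural, "w.h.p." means with probability $1-o(1)$ as $n\to\infty$, and
$$d=mp,\qquad \lambda=\log\log m .$$

**Theorem (Yang, Shin and Chung [1, Theorem 1.1]).** *There are absolute constants $\alpha_1,M,M'>0$ with the following property. Suppose that $0<\alpha<\alpha_1$, $m=\Omega(n^{10/19})$, and*
$$(\log m)^{1.1}\le d\le m^{1/20},\qquad mq\ge M'\lambda^2,\qquad k\ge\max\Big\{3,\ \frac{M\lambda\log d}{\log m}\Big\}.$$
*Then a polynomial-time algorithm recovers $\pi$ w.h.p. For communities of equal size, it runs in time $O(km^4p)$.*

**Other known results.** The proof in [1] extends the partition trees of Mao, Rudelson and Tikhomirov [2]. These match correlated Erdős–Rényi graphs at small constant noise, for degrees up to $n^{c/\log\log n}$.

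For Erdős–Rényi graphs, Mao, Wu, Xu and Yu [3] handle sparse and dense graphs when the squared correlation exceeds Otter's constant. Ding and Li [4] handle polynomial degrees at any constant correlation. Both obtain polynomial time with a large or unspecified exponent. Cheng, Wang and Ying [5] obtain time $n^{2+o(1)}$ above Otter's threshold, for polylogarithmic degrees. Chai and Rácz [6] treat two unknown communities at logarithmic degree.

None of these results gives the theorem above, with its running time, over its whole range. To my knowledge, the proof in [1] is the only previous one.

We prove the following.

**Theorem 1.** *Suppose that $0\le\alpha\le 1/10$, $m\ge\sqrt n$, and*
$$(\log m)^{1.1}\le d\le m^{1/20},\qquad mq\to\infty,\qquad k\ge\max\Big\{3,\ \frac{1600\,\lambda\log d}{\log m}\Big\}.$$
*Then a deterministic algorithm recovers $\pi$ w.h.p. in time $O\big(\sum_t n_t^2+m^2\log^{28}m\big)$.*

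This contains the theorem of [1], with $\alpha_1=1/10$, $M=1600$ and $M'=1$. Indeed, $10/19>1/2$, and for equal sizes our running time is $o(km^3)$, while $km^4p\ge km^3$. As in [1, 2], the algorithm is given the edge probabilities. We count arithmetic operations at unit cost.

**What is new.** The main contribution is the proof. In [1], a signature sums the degrees *inside* $C_k$ of the leaves of a partition tree. Those degrees depend on the same graph that defines the trees, so each pair of roots needs its own careful conditioning. We instead weight each leaf using its degree into one community that is *not used to build the trees*. After a single conditioning, every score is then a bilinear form in independent pairs of weights. This changes the argument as follows.

| Step in [1] | Here |
|---|---|
| Random sparsification of signatures, with overlap lemmas from [2] | Not needed |
| Separate bias, variance and tail estimates for normalised distances of correct and wrong pairs | One trace and one norm |
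| Typical vertices, almost exact matching, and the refinement theorem of [2] | Not needed: all of $C_k$ is matched at once |
| Two-hop seeded matching through an unused community | Counting five common neighbours, twice |

**Credit.** Colouring vertices by degree signs, and sorting walks by their colours, come from [2] and [1]. Inner-product scores are used in [3]. The absence of small subgraphs with two cycles is a standard fact, used for graph matching in [5]. Counting witnesses comes from [7, 8]. Lemma 4 is a weak form of the Hanson–Wright inequality [9]. No result of these papers is assumed below.

## 2. The algorithm

In the analysis we give each vertex of $G^\pi$ the name of its partner in $G'$. The inputs are then $G$ and $G'$, and the correct pairs are the pairs $(i,i)$. The algorithm does not use this naming. A prime marks a quantity computed in $G'$, and $m$ is assumed large.

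**Parameters.** Put
$$y=\frac{400\,\lambda\log d}{\log m},\qquad h=\lceil y\rceil,\qquad \ell=\lceil 20\lambda/h\rceil .$$
We use only the following properties:
$$h+2\le k,\qquad h=o(\log d),\qquad 20\lambda\le h\ell\le 40\lambda+1,\qquad d^\ell\le m^{1/10}. \tag{1}$$
For the first, either $h=1$ and $k\ge3$, or $y>1$ and $h+2<y+3<4y\le k$. The second holds because $\lambda=o(\log m)$ and $d\to\infty$. The third follows from $y\le20\lambda$. The fourth follows from $\ell\le 1+\log m/(20\log d)$.

**Colours and weights.** Let $V=C_k$. For $v\in V$ and $1\le a\le h+1$, let $b_a(v)=1$ if $v$ has more than $n_aq$ neighbours in $C_a$ in the graph $G$, and let $b_a(v)=0$ otherwise. The *colour* and the *weight* of $v$ are
$$x_v=(b_1(v),\dots,b_h(v)),\qquad \xi_v=b_{h+1}(v)-\mathbb E\, b_{h+1}(v).$$
The expectation is a binomial tail probability, which the algorithm computes.

**Stage 1: match $V$.** Throughout, a *walk* is a non-backtracking walk $v_0,v_1,\dots,v_r$ inside $V$. That is, it never traverses the same edge twice in succession. The *word* of a walk of length $\ell$ is $(x_{v_1},\dots,x_{v_\ell})$. There are $2^{h\ell}$ possible words. Define
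$$f_w(i)=\sum_{\substack{\text{walks } i=v_0,\dots,v_\ell\text{ in }G\\ \text{with word }w}}\xi_{v_\ell},\qquad\qquad S(i,j)=\sum_w f_w(i)\,f'_w(j).$$
Match each $i\in V$ to the $j\in V$ that maximises $S(i,j)$.

**Stage 2: match the rest.** A matched vertex $u$ is a *witness* for $(i,j)$ if $u$ is adjacent to $i$ in $G$ and the match of $u$ is adjacent to $j$ in $G'$. For each $t<k$, do two rounds.

1. Match the pairs in $C_t\times C_t$ that have at least five witnesses in $V$. Keep the first $\lceil m/2\rceil$ of these pairs, in the vertex order of $G'$.
2. Among the remaining vertices of $C_t$, match the pairs that have at least five witnesses among the vertices just kept.

## 3. Three lemmas

We use three textbook facts.

- **Chernoff.** If $X$ is binomial, $\mathbb EX\le\mu$ and $0<\varepsilon\le1$, then $\mathbb P(|X-\mathbb EX|>\varepsilon\mu)\le2e^{-\varepsilon^2\mu/3}$.
- **Azuma–Hoeffding.** If $X_v$ are martingale differences with $|X_v|\le c_v$, then $\mathbb P\big(|\sum X_v|>\tau(\sum c_v^2)^{1/2}\big)\le2e^{-\tau^2/2}$.
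- **Lindeberg's central limit theorem**, together with Sheppard's formula: jointly normal centred variables with correlation $\sigma$ have the same sign with probability $1-\arccos(\sigma)/\pi$.

**Lemma 2 (bits).** *For all $a\le h+1$ and $v\in V$,*
$$0.49\le\mathbb P(b_a(v)=1)\le0.51,\qquad \mathbb P(b_a(v)=b'_a(v))\ge0.85 .$$

*Proof.* The pair of degrees of $v$ into $C_a$, in $G$ and in $G'$, is a sum of $n_a$ independent pairs of Bernoulli$(q)$ variables with correlation $(s-q)/(1-q)$. Here $q\to0$ and $n_aq\to\infty$.

If the lemma failed along a sequence, we could pass to a subsequence on which $s\to\sigma\in[0.9,1]$. The standardised degrees would then converge in law to standard normals with correlation $\sigma$. Each of these is positive with probability $1/2$, and their signs agree with probability greater than $0.856$. This is a contradiction. ∎

Call $u\in V$ a *stable neighbour* of $v\in V$ if $uv\in G\cap G'$ and $x_u=x'_u$. Call a walk *stable* if every step goes to a stable neighbour. Put
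$$D=ds\,\mathbb P(x_v=x'_v),\qquad \Delta=0.51^h\,d,\qquad \rho=\mathbb E\,\xi_v\xi'_v .$$
Bits with different indices $(a,v)$ depend on disjoint sets of vertex pairs, none of them inside $V$. Since $0.9\cdot0.85=\frac32\cdot0.51$, Lemma 2 gives
$$D\ge(3/2)^h\Delta,\qquad \rho=\operatorname{Var}b_{h+1}(v)-\tfrac12\,\mathbb P\big(b_{h+1}(v)\ne b'_{h+1}(v)\big)\ge\tfrac16. \tag{2}$$

**Lemma 3 (walk counts).** *W.h.p. the following hold for all $i,j\in V$.*

*(a) For $0\le r\le\ell$, the number of stable walks of length $r$ from $i$ lies between $D^r/2$ and $2D^r$.*

*(b) In each of $G$ and $G'$, at most $2\Delta^\ell$ walks of length $\ell$ from $i$ have any given word.*

*(c) For each $r\le2\ell$, the graph $G_0$ has at most three walks of length $r$ from $i$ to $j$.*

*Proof of (a) and (b).* The number of stable neighbours of a vertex is binomial, with mean in $[D-1,D]$. In either graph, the number of its neighbours in $V$ of a given colour is binomial, with mean at most $\Delta$.

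Let $\delta=1/(2\ell)$. By (1) and (2),
$$\delta^2D\ge\delta^2\Delta=d^{1-o(1)}\ge(\log m)^{1.05}.$$
Apply Chernoff with $\varepsilon=\delta/2$, and take a union bound over these $O(2^hm)=O(m^2)$ counts. W.h.p. every count of the first kind lies in $[(1-\delta)D+1,\,(1+\delta)D]$, and every count of the second kind is at most $(1+\delta)\Delta$.

Forbidding backtracking removes at most one choice per step. Since $(1-\delta)^\ell\ge1/2$ and $(1+\delta)^\ell\le2$, both claims follow.

*Proof of (c).* A connected graph with $\nu$ vertices and more than $\nu$ edges contains a spanning tree and two further edges. By Cayley's formula and $\binom m\nu\le(em/\nu)^\nu$, the expected number of such configurations in $G_0[V]$ with $\nu<8\ell$ is at most
$$\sum_{\nu<8\ell}\binom m\nu\,\nu^{\nu-2}\,\nu^4\,(p/s)^{\nu+1}\le\frac{(8\ell)^3(4d)^{8\ell}}{m}\le m^{-1/5+o(1)} .$$
The last step uses $d^\ell\le m^{1/10}$ and $\ell=O(\lambda)$. So w.h.p. every connected subgraph of $G_0[V]$ with at most $8\ell$ edges has at most one cycle.

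Four walks violating (c) would lie in such a subgraph, which is a tree or a cycle with trees attached. In it, at most one walk from $i$ to $j$ uses no cycle edge, since a walk in a forest is a path. Any other walk goes directly from $i$ to the cycle, runs around it in one direction, and then goes directly to $j$. Given its length, it is determined by that direction. So there are at most three walks. ∎

**Lemma 4 (bilinear forms).** *Let $(\xi_v,\xi'_v)$, $v=1,\dots,m$, be independent pairs of mean-zero variables in $[-1,1]$, with $\mathbb E\,\xi_v\xi'_v=\rho$. For any fixed real $m\times m$ matrix $A$, with probability $1-O(m^{-3})$,*
$$\Big|\sum_{u,v}A_{uv}\,\xi_u\xi'_v-\rho\operatorname{tr}A\Big|\le32\,\|A\|_F\log m .$$

*Proof.* We apply Azuma–Hoeffding $2m+3$ times with $\tau=\sqrt{8\log m}$. Each application fails with probability at most $2m^{-4}$.

For the diagonal, one application gives $|\sum_vA_{vv}(\xi_v\xi'_v-\rho)|\le2\tau\|A\|_F$.

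For the terms with $u<v$, put
$$Y_v=\sum_{u<v}A_{uv}\xi_u,\qquad c_v=\tau\Big(\sum_uA_{uv}^2\Big)^{1/2}.$$
Then $m$ applications give $|Y_v|\le c_v$ for all $v$. The variables $\xi'_vY_v\mathbf 1\{|Y_v|\le c_v\}$ are martingale differences bounded by $c_v$. One more application therefore gives $|\sum_v\xi'_vY_v|\le\tau^2\|A\|_F$.

The terms with $u>v$ are symmetric. Finally, $2\tau+2\tau^2\le32\log m$. ∎

## 4. Stage 1 matches all of $V$

Condition on the status of all vertex pairs except those between $V$ and $C_{h+1}$. This fixes all walks and colours, and we may assume that the conclusions of Lemma 3 hold. The weight pairs $(\xi_v,\xi'_v)$ remain independent, with their original law.

Fix $i,j\in V$. Expanding the score gives
$$S(i,j)=\sum_{u,v\in V}A_{uv}\,\xi_u\xi'_v .$$
Here $A_{uv}$ counts the pairs of walks of length $\ell$ **with equal words**, one from $i$ to $u$ in $G$ and one from $j$ to $v$ in $G'$. The matrix $A$ is fixed by the conditioning.

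**The norm.** By (c), every entry of $A$ is at most $9$. By (b), the entries sum to at most $2^{h\ell}(2\Delta^\ell)^2$. Using (2), then $h\ell\ge20\lambda$ and $10\log(9/8)>1.1$, we get
$$\|A\|_F\le6\cdot2^{h\ell/2}\Delta^\ell\le6\,(8/9)^{h\ell/2}D^\ell\le\frac{6D^\ell}{(\log m)^{1.1}} .$$

**The trace when $i=j$.** The trace counts the pairs of walks with equal words and a common endpoint. Every stable walk of length $\ell$ from $i$, paired with itself, is such a pair. By (a),
$$\operatorname{tr}A\ge D^\ell/2 .$$

**The trace when $i\ne j$.** Take such a pair $v_0,\dots,v_\ell$ and $v'_0,\dots,v'_\ell$. Let $r$ be the least index from which the two walks coincide. Then $r\ge1$ and $v_{r-1}\ne v'_{r-1}$. Hence
$$v_0,\dots,v_{r-1},v_r,v'_{r-1},\dots,v'_0$$
is a non-backtracking walk of length $2r$ from $i$ to $j$ in $G_0$. By (c), there are at most three choices for it. The common part $v_r,\dots,v_\ell$ lies in both graphs and has the same colours in both, so it is a stable walk. By (a),
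$$0\le\operatorname{tr}A\le\sum_{r=1}^{\ell}3\cdot2D^{\ell-r}\le12D^{\ell-1}=o(D^\ell).$$

**Conclusion.** Apply Lemma 4 and take a union bound over the $m^2$ pairs $(i,j)$. The norm bound gives $\|A\|_F\log m=o(D^\ell)$, and $\rho\ge1/6$. So w.h.p., uniformly over $i\ne j$,
$$S(i,i)\ge\big(\tfrac1{12}-o(1)\big)D^\ell,\qquad |S(i,j)|=o(D^\ell).$$
Thus Stage 1 matches every vertex of $V$ correctly.

## 5. Stage 2 matches the rest

Stage 1 outputs the true matching on $V$ w.h.p. By a union bound, it therefore suffices to show that Stage 2 succeeds w.h.p. when it is given the true matching on $V$. We do not condition on the outcome of Stage 1.

Let $W_t$ be the set of vertices of $C_t$ with at least five $(G\cap G')$-neighbours in $V$. Let $U_t$ consist of its first $\lceil m/2\rceil$ elements, or all of them if there are fewer. These sets are independent of the edges inside $C_t$. W.h.p. the following hold for all $t<k$, with witnesses defined by the true matching.

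**(i) For $U=V$ and for $U=U_t$, no pair $i\ne j$ in $C_t\setminus U$ has five witnesses in $U$.** Given $U$, its vertices are witnesses independently, each with probability at most $p^2$. Also $|U|\le m$ and $mp^2=d^2/m\le m^{-9/10}$. Since $n\le m^2$, the total failure probability is at most
$$2n^2(mp^2)^5\le2m^{-1/2}.$$

**(ii) $|W_t|\ge m/2$.** Each vertex of $C_t$ lies in $W_t$ independently, with probability $\mathbb P(\operatorname{Bin}(m,sq)\ge5)=1-o(1)$. By Chernoff, the total failure probability is at most $ne^{-\Omega(m)}$.

**(iii) For every $i\in C_t\setminus U_t$, the pair $(i,i)$ has at least five witnesses in $U_t$.** Given $U_t$ of size $\lceil m/2\rceil$, the number of witnesses is binomial with mean at least $sd/2$. By Chernoff, the total failure probability is at most $ne^{-\Omega(d)}=o(1)$.

By (i) and (ii), the first round makes no error and keeps exactly $U_t$. By (i) and (iii), the second round matches the rest of $C_t$ correctly. So the algorithm recovers $\pi$ w.h.p.

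**Running time.** The algorithm reads only the blocks $C_t\times C_t$ and $C_t\times V$ of the adjacency matrices. Building adjacency lists, colours and weights takes time $O(\sum_tn_t^2)$. On the events above, the other costs are as follows.

- By the degree bounds in the proof of Lemma 3, each vertex starts at most $m^{1/10+o(1)}$ walks of length at most $\ell$. Enumerating them gives all the $f_w(i)$ and $f'_w(j)$ in time $o(m^2)$.
- The scores take time $O(m^22^{h\ell})$, and $2^{h\ell}\le2^{40\lambda+1}=O(\log^{28}m)$.
- In Stage 2, for each potential witness we list the pairs it witnesses. In each round, a wrong pair is listed at most four times and a correct pair at most $m$ times. This takes time $O(n_t^2)$ for $C_t$.

Stopping the algorithm if it exceeds this budget makes the time bound hold on every input. This proves Theorem 1. ∎
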